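\documentclass[oneside]{amsart}
\usepackage{amssymb,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The higher-order Dirichlet problem]{The Dirichlet Problem For Higher-Order Self-Adjoint Elliptic Operators With $t$-Independent Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $L^2$ Dirichlet and regularity problems in the half-space can fail for self-adjoint elliptic equations with $t$-independent coefficients, in every dimension and for every order $2m\geq 4$. We also show that, for all such operators, the Dirichlet estimates hold throughout the open range of smoothness between these two problems.
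\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Boundary value problems in the half-space $\R^{n+1}_+=\{(x,t):x\in\R^n,\ t>0\}$ are well understood for second order operators
\begin{equation}\label{eqn:second}
L_0u=-\Div (B\nabla u)
\end{equation}
whose coefficients are bounded, elliptic, self-adjoint and independent of~$t$. For real coefficients, the Dirichlet problem with $L^2$ data was solved by Jerison and Kenig \cite{JerK81}, and the Neumann and regularity problems by Kenig and Pipher \cite{KenP93}. These results were extended to complex self-adjoint systems in \cite{AusAM10}. They rest on the Rellich identity, and the examples of \cite{KenKPT00} show that self-adjointness cannot simply be dropped.

This paper concerns the corresponding operators of order~$2m$,
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha(A_{\alpha,\beta}\,\partial^\beta u).
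\end{equation}
We always assume that the coefficients are bounded, satisfy the G\aa rding inequality~\eqref{eqn:garding} below, and are $t$-independent and self-adjoint:
\begin{equation}\label{eqn:coeff}
A_{\alpha,\beta}(x,t)=A_{\alpha,\beta}(x),\qquad A_{\alpha,\beta}=(A_{\beta,\alpha})^*.
\end{equation}

For constant real symmetric coefficients, the $L^2$ Dirichlet and regularity problems are well posed even in Lipschitz domains \cite{DahKV86,PipV95}; see the survey \cite{BarM16B}. For rough coefficients, Barton, Hofmann and Mayboroda proved in \cite{BarHM18} that the $L^2$ Neumann problem is well posed for self-adjoint $t$-independent equations of the form~\eqref{eqn:L}. Their theorem was developed further in \cite{BarHM20,Bar21}. Its proof uses a Rellich inequality that holds in one direction only, with the Neumann data controlling the Dirichlet data. The Dirichlet and regularity problems were left open, and to our knowledge they have remained so. (The Dirichlet problem of \cite{BarM13} is for compositions of second order operators, which in general are not of the form~\eqref{eqn:L}.)

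We settle these two problems in the negative, and we prove the estimates that lie between them.

\subsection{The $L^2$ Dirichlet and regularity problems}

If $\varphi\in C^\infty_0(\R^{n+1})$, let $u_\varphi$ be the solution to $Lu=0$ in $\R^{n+1}_+$ that has finite energy and the same Dirichlet data as~$\varphi$; see Definition~\ref{dfn:solution}. The estimates expected in the $L^2$ Dirichlet problem are
\begin{equation}\label{eqn:D}
\int_{\R^{n+1}_+}|\nabla^m u_\varphi|^2\,t\,dx\,dt
+\sup_{t>0}\|\nabla^{m-1}u_\varphi(\,\cdot\,,t)\|_{L^2}^2
\leq C\|\nabla^{m-1}\varphi(\,\cdot\,,0)\|_{L^2}^2,
\end{equation}
and those expected in the regularity problem are
\begin{equation}\label{eqn:R}
\int_{\R^{n+1}_+}|\nabla^m \partial_tu_\varphi|^2\,t\,dx\,dt
+\sup_{t>0}\|\nabla^{m}u_\varphi(\,\cdot\,,t)\|_{L^2}^2
\leq C\|\nabla_x\nabla^{m-1}\varphi(\,\cdot\,,0)\|_{L^2}^2.
\end{equation}
Both hold if $m=1$. The following is our first main result.

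\begin{theorem}\label{thm:counter}
Let $m\geq2$ and $n\geq1$. There is a scalar operator $L$ of the form~\eqref{eqn:L} whose coefficient matrix $(A_{\alpha,\beta})$ is Hermitian, positive definite, and constant in each of the regions $\{x_1>0\}$ and $\{x_1<0\}$, and which has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Neither term on the left side of \eqref{eqn:D} is bounded by the right side, for any constant $C$ independent of~$\varphi$.
\item The same is true of \eqref{eqn:R}, even if its right side is enlarged to $C\|\nabla^m\varphi(\,\cdot\,,0)\|^2_{L^2}$.
\item There is an array $\dot f$ in the $L^2(\R^n)$-closure of $\{\nabla^{m-1}\varphi(\,\cdot\,,0):\varphi\in C^\infty_0(\R^{n+1})\}$ for which the following problem has no solution:
\begin{equation}\label{eqn:Dproblem}
\left\{\begin{gathered}
Lu=0\text{ in }\R^{n+1}_+,\qquad \sup_{t>0}\|\nabla^{m-1}u(\,\cdot\,,t)\|_{L^2}<\infty,\\
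\nabla^{m-1}u(\,\cdot\,,t)\to\dot f\text{ in $L^2$ as }t\to0^+.
\end{gathered}\right.
\end{equation}
\end{enumerate}
\end{theorem}

The corresponding nontangential maximal estimates fail as well; see Section~\ref{sec:fail}.

\begin{remark}
The coefficients in Theorem~\ref{thm:counter} are complex, as is allowed in \cite{BarHM18}. Separating $u$ into its real and imaginary parts gives a system of two equations with real symmetric coefficients and the same properties. We do not decide the case of a single equation with real coefficients.
\end{remark}

The Rellich identity bounds $\partial_t^mu$ on the boundary. If $m=1$, this is the only Cauchy datum not already prescribed. If $m\geq2$, there are $m-1$ others. We will construct a solution in the half-plane, homogeneous of exactly the degree that is critical for~\eqref{eqn:R}, all of whose Cauchy data vanish except for the last. Such a solution is invisible to the Rellich identity.

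Our operator comes from the device of raising the order. In \cite[Section~7.6]{BarD22}, Barton and Duffy construct the fundamental solution of an operator $L_0$ by passing to $\Delta^ML_0\Delta^M$; see also \cite{AusHMT01,Bar16}. In the whole space this loses nothing, because $\Delta^M$ is an isomorphism between homogeneous Sobolev spaces. We apply the device in the half-plane and take
\begin{equation}\label{eqn:lift}
L=D^*L_0D,
\end{equation}
where $L_0$ is a self-adjoint operator of the form~\eqref{eqn:second} and $D$ is an elliptic operator of order $m-1$ with constant coefficients. Then $L$ inherits ellipticity, self-adjointness and $t$-independence from~$L_0$. However, $D^*$ has a large kernel in the half-plane, and the equation $LW=0$ says only that $L_0DW$ lies in this kernel. This freedom is enough to destroy the $L^2$ estimates that $L_0$ enjoys.

\subsection{Boundary data of fractional smoothness}

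The estimates \eqref{eqn:D} and~\eqref{eqn:R} are the endpoints $s=0$ and $s=1$ of a scale of problems, in which the boundary values of $\nabla^{m-1}u$ have $s$ derivatives in~$L^2$. For $0<s<1$, such boundary values are the traces of functions $\Phi$ with $\int|\nabla^m\Phi|^2\,t^{1-2s}<\infty$; see, for example, \cite{MazMS10}. Our second main result shows that only the endpoints can fail. It is valid for systems and above any Lipschitz graph.

\begin{theorem}\label{thm:positive}
Let $m\geq1$ and $n\geq1$, and let $L$ be a system of the form~\eqref{eqn:L} with bounded coefficients that satisfy \eqref{eqn:coeff} and~\eqref{eqn:garding}. Let $\psi:\R^n\to\R$ be Lipschitz, let $\delta(x,t)=t-\psi(x)$, and let $\Omega=\{\delta>0\}$.

If $0<s<1$ and $\nabla^m\Phi\in L^2(\Omega)$, then the finite energy solution $u_\Phi$ with the same Dirichlet data as $\Phi$ satisfies
\begin{equation}\label{eqn:positive}
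\int_\Omega|\nabla^mu_\Phi|^2\,\delta^{1-2s}\leq \frac{C}{s^2(1-s)^2}\int_\Omega|\nabla^m\Phi|^2\,\delta^{1-2s}.
\end{equation}
The constant $C$ depends only on the standard parameters and on $\|\nabla\psi\|_{L^\infty}$.
\end{theorem}

The case $s=1/2$ is the Lax-Milgram lemma, and estimates for $s$ near $1/2$ are known for general rough coefficients \cite{Bar16p}. The full range was known for second order operators \cite{BarM16A} and for constant coefficient operators such as the bilaplacian \cite{AdoP98}, where it is derived from the endpoint problems. By Theorem~\ref{thm:counter}, that route is closed here.

\subsubsection{Related methods}
Homogeneous solutions for coefficients that jump across a vertical line were used in \cite{KenKPT00} to treat nonsymmetric second order equations. The role of such solutions in general is the subject of \cite{KozMR01}. The proof of Theorem~\ref{thm:positive} uses translations into the domain, as in Savar\'e's work \cite{Sav98} on Lipschitz domains. The orthogonality of translates that it exploits is familiar from scattering theory \cite{LaxP67}.

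\subsection{Outline}
Section~\ref{sec:dfn} contains our definitions. We prove Theorem~\ref{thm:positive} and a uniqueness result in Section~\ref{sec:decay}. We construct the operator~\eqref{eqn:lift} and its homogeneous solution in Section~\ref{sec:example}, and deduce Theorem~\ref{thm:counter} in Section~\ref{sec:fail}.

\section{Definitions}\label{sec:dfn}

\subsection{Basic notation}
Functions take values in $\C^N$, with $N=1$ in Sections \ref{sec:example} and~\ref{sec:fail}. We let $\nabla^ku=(\partial^\alpha u)_{|\alpha|=k}$ denote the array of derivatives of order $k$ in all $n+1$ variables. Complex powers are taken with the principal branch unless we say otherwise.

We will often use the following consequence of Lagrange interpolation. If $P$ is a monic polynomial of degree $k$ with simple roots, then
\begin{equation}\label{eqn:lagrange}
\sum_{P(\zeta)=0}\frac{\zeta^l}{P'(\zeta)}=\begin{cases}0,&0\leq l\leq k-2,\\1,&l=k-1.\end{cases}
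\end{equation}

\subsection{Function spaces}
Let $\delta$ and $\Omega$ be as in Theorem~\ref{thm:positive}; the half-space is the case $\psi=0$. For $h\in\R$, let $\Omega_h=\{\delta>h\}$. Let $H_h$ be the completion of $C^\infty_0(\Omega_h)$ in the norm $\|\nabla^mu\|_{L^2}$. We regard its elements as functions on $\R^{n+1}$ that vanish outside~$\Omega_h$. Thus $H_h\subseteq H_{h'}$ if $h\geq h'$.

Suppose that $\psi=0$, that $\nabla^mv\in L^2(\R^{n+1})$, and that $v=0$ in $\{t<h\}$ for some $h>0$. Then $v\in H_0$. To see this, cut $v$ off in a large annulus, apply the Poincar\'e inequality there, and mollify.

\subsection{Elliptic operators}
Let $A=(A_{\alpha,\beta})$ be an array of measurable $N\times N$ matrices with $\|A\|_{L^\infty}\leq\Lambda$ that satisfies~\eqref{eqn:coeff}. Define
\[
a(u,\varphi)=\int A\nabla^mu\cdot\overline{\nabla^m\varphi}
=\sum_{|\alpha|=|\beta|=m}\int A_{\alpha,\beta}\,\partial^\beta u\cdot\overline{\partial^\alpha\varphi}.
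\]
The G\aa rding inequality is the requirement that, for some $\lambda>0$,
\begin{equation}\label{eqn:garding}
a(\varphi,\varphi)\geq\lambda\|\nabla^m\varphi\|_{L^2}^2\quad\text{for all }\varphi\in C^\infty_0(\R^{n+1}).
\end{equation}
Thus $a$ is an inner product on each~$H_h$, and it is invariant under vertical translations. The standard parameters are $m$, $n$, $N$, $\lambda$ and~$\Lambda$. If $u\in W^{m,2}_{loc}(G)$, we say that $Lu=0$ in $G$ if $a(u,\varphi)=0$ for all $\varphi\in C^\infty_0(G)$.

\begin{definition}\label{dfn:solution}
If $\dot F\in L^2(\Omega)$, let $v$ be the unique element of $H_0$ with
\[a(v,\varphi)=\int_\Omega\dot F\cdot\overline{\nabla^m\varphi}\quad\text{for all }\varphi\in H_0,\]
and set $T\dot F=\nabla^mv$. If $\nabla^m\Phi\in L^2(\Omega)$, let $u_\Phi=\Phi-v$, where $v$ corresponds to $\dot F=A\nabla^m\Phi$.
\end{definition}

Then $Lu_\Phi=0$ in~$\Omega$. The operator $T$ is bounded on $L^2(\Omega)$, and it is self-adjoint because $a$ is Hermitian.

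We will need the Caccioppoli inequality; see \cite{Bar16} or \cite[Section~4]{BarD22}. It states that if $Lu=0$ in $2Q$, where $Q$ is a cube of side length~$\ell$, then $\int_Q|\nabla^mu|^2\leq C\ell^{-2m}\int_{2Q}|u|^2$. Subtracting a polynomial and using the Poincar\'e inequality gives
\begin{equation}\label{eqn:cacc}
\int_Q|\nabla^mu|^2\leq \frac{C}{\ell^{2}}\int_{2Q}|\nabla^{m-1}u|^2.
\end{equation}
Vertical difference quotients of solutions are solutions. Applying \eqref{eqn:cacc} to them and covering $\Omega_R$ by cubes of side length comparable to~$R$, we find that if $Lu=0$ in $\Omega_{R/2}$, then
\begin{equation}\label{eqn:cacc:t}
\|\nabla^m\partial_tu\|_{L^2(\Omega_R)}\leq\frac CR\|\nabla^mu\|_{L^2(\Omega_{R/2})}.
\end{equation}

\section{Decay of solutions away from the boundary}\label{sec:decay}

In this section we prove Theorem~\ref{thm:positive}. The main point is the following lemma.

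\begin{lemma}\label{lem:decay}
Let $0<h\leq R$. If $v\in H_0$ and $Lv=0$ in $\Omega_h$, then
\[\|\nabla^mv\|_{L^2(\Omega_R)}\leq C(h/R)^{1/2}\|\nabla^mv\|_{L^2(\Omega)}.\]
\end{lemma}

\begin{proof}
We may assume that $h\leq R/2$ and $\|\nabla^mv\|_{L^2}=1$. For integers $j\geq0$, let $v_j(x,t)=v(x,t+jh)$. Then $v_j$ lies in $H_{-jh}$ and is $a$-orthogonal to $H_{(1-j)h}$. If $i<j$, then $v_i\in H_{(1-j)h}$, and so the functions $v_j$ are pairwise $a$-orthogonal. Therefore the averages $V_K=\frac1K\sum_{j=0}^{K-1}v_j$ satisfy
\[\|\nabla^mV_K\|_{L^2(\R^{n+1})}\leq CK^{-1/2}.\]

Each $V_K$ is a solution in~$\Omega_h$, and
\[V_K(x,t)-V_{2K}(x,t)=\tfrac12\bigl(V_K(x,t)-V_K(x,t+Kh)\bigr).\]
Since $\Omega_R$ is stable under upward translation, the bound~\eqref{eqn:cacc:t} gives
\[\|\nabla^m(V_K-V_{2K})\|_{L^2(\Omega_R)}\leq Kh\,\|\nabla^m\partial_tV_K\|_{L^2(\Omega_R)}\leq C\frac hRK^{1/2}.\]
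Choose $l$ with $2^l\leq R/h<2^{l+1}$. Because $v=V_1$, summing over $K=1,2,4,\dots,2^{l-1}$ yields
\[\|\nabla^mv\|_{L^2(\Omega_R)}\leq C\frac hR2^{l/2}+\|\nabla^mV_{2^l}\|_{L^2}\leq C(h/R)^{1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $G_j=\{2^j<\delta\leq2^{j+1}\}$ for $j\in\mathbb Z$. If $\dot F$ is supported in~$G_j$, then the function $v$ of Definition~\ref{dfn:solution} is a solution in $\Omega_{2^{j+1}}$. Lemma~\ref{lem:decay} thus shows that
\[\|\mathbf 1_{G_i}T\mathbf 1_{G_j}\|_{L^2\to L^2}\leq C2^{-|i-j|/2}\]
if $i>j$. The same bound holds for $i=j$ because $T$ is bounded, and for $i<j$ because $T$ is self-adjoint. Hence, for any $\dot F\in L^2(\Omega)$,
\[2^{i(1/2-s)}\|T\dot F\|_{L^2(G_i)}\leq C\sum_{j}2^{-|i-j|\min(s,1-s)}\,2^{j(1/2-s)}\|\dot F\|_{L^2(G_j)}.\]
By Young's inequality for sequences,
\[\int_\Omega|T\dot F|^2\,\delta^{1-2s}\leq\frac{C}{s^2(1-s)^2}\int_\Omega|\dot F|^2\,\delta^{1-2s}.\]
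The theorem follows because $\nabla^mu_\Phi=\nabla^m\Phi-T(A\nabla^m\Phi)$.
\end{proof}

Lemma~\ref{lem:decay} also yields uniqueness at the endpoint $s=0$.

\begin{lemma}\label{lem:unique}
Suppose that $Lv=0$ in $\R^{n+1}_+$, that $\nabla^mv\in L^2(\{t>1\})$, and that $\|\nabla^{m-1}v(\,\cdot\,,t)\|_{L^2}\to0$ as $t\to0^+$. Then $\nabla^{m-1}v=0$.
\end{lemma}

\begin{proof}
Let $\eta(r)=\sup_{0<t<r}\|\nabla^{m-1}v(\,\cdot\,,t)\|_{L^2}$. By~\eqref{eqn:cacc}, the integral of $|\nabla^mv|^2$ over $\{r<t<2r\}$ is at most $C\eta(4r)^2/r$. Summing over dyadic~$r$, we see that $\int_{\{t>h\}}|\nabla^mv|^2=o(1/h)$ as $h\to0^+$.

If $m\geq2$, then $\nabla^{m-2}v(\,\cdot\,,t)$ converges in $L^2_{loc}$ as $t\to0^+$. The limit has horizontal gradient zero and so is constant, and we may remove it by subtracting a polynomial of degree $m-2$ from~$v$. Continuing in this way, we may assume that
\[\|\nabla^{m-1-j}v(\,\cdot\,,t)\|_{L^2}\leq Ct^j\eta(t)\quad\text{for }0\leq j\leq m-1.\]

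Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and let $v_h=\chi(t/h)v$. By the Leibniz rule, $\|\nabla^mv_h\|_{L^2}^2=o(1/h)$. Moreover, $v_h\in H_0$ and $Lv_h=0$ in $\{t>2h\}$. For fixed $R>0$, Lemma~\ref{lem:decay} gives
\[\int_{\{t>R\}}|\nabla^mv|^2\leq C\frac hR\,\|\nabla^mv_h\|_{L^2}^2\to0\quad\text{as }h\to0^+.\]
Thus $\nabla^{m-1}v$ is constant, and the constant must be zero.
\end{proof}

\section{A homogeneous solution}\label{sec:example}

In this section $n=1$, $N=1$ and $m\geq2$. We will prove the following theorem.

\begin{theorem}\label{thm:W}
There exist a number $\tau>0$, an operator $L$ of the form~\eqref{eqn:L} whose coefficient matrix is Hermitian, positive definite, and constant for $x>0$ and for $x<0$, and a function $W$ with the following properties. Let $\mu=m-\frac12+i\tau$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W(rx,rt)=r^\mu W(x,t)$ for all $r>0$.
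\item $W$ is real analytic in each of the closed quadrants $\{\pm x\geq0,\ t\geq0\}$ away from the origin, and is of class $C^{m-1}$ in~$\R^2_+$.
\item If $x\neq0$, then $\partial_t^jW(x,0)=0$ for $0\leq j\leq2m-2$, while $\partial_t^{2m-1}W(x,0)\neq0$.
\item $LW=0$ in $\R^2_+$.
\end{enumerate}
\end{theorem}

\subsection{Raising the order}
For $\zeta\in\C$, let $D_\zeta=\partial_t+\zeta\partial_x$. Given nonreal numbers $\zeta_1,\dots,\zeta_{m-1}$, let
\[D=D_{\zeta_1}\cdots D_{\zeta_{m-1}},\qquad D^*=(-1)^{m-1}D_{\bar\zeta_1}\cdots D_{\bar\zeta_{m-1}}.\]
We first check that the operator~\eqref{eqn:lift} has pointwise positive coefficients.

\begin{lemma}\label{lem:lift}
Let $B_+$ and $B_-$ be positive definite Hermitian $2\times2$ matrices, and let $B=B_\pm$ for $\pm x>0$. There is a positive definite Hermitian matrix~$A$, constant for $x>0$ and for $x<0$, such that
\[a(u,\varphi)=\int B\nabla Du\cdot\overline{\nabla D\varphi}\]
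whenever $\varphi\in C^\infty_0(\R^2)$ and $u$ is in $W^{m,2}$ near the support of~$\varphi$.

In particular, suppose that $W\in W^{m,2}_{loc}(\R^2_+)$ and that $-\Div(B\nabla DW)=g$ weakly in~$\R^2_+$, where $g$ is smooth and $D^*g=0$. Then $LW=0$ in~$\R^2_+$.
\end{lemma}

\begin{proof}
Write $D=D(\partial)$. The form $|\xi|^2|D(\xi)|^2$ is positive for real $\xi\neq0$, and so $|\xi|^2|D(\xi)|^2-c\sum_{|\alpha|=m}\xi^{2\alpha}$ is also positive if $c>0$ is small. The roots of a positive form in two variables occur in conjugate pairs. Hence this form equals $|G(\xi)|^2$ for some complex form $G$ of degree~$m$. By Plancherel's theorem,
\[\int\nabla Du\cdot\overline{\nabla D\varphi}=\int c\,\nabla^mu\cdot\overline{\nabla^m\varphi}+G(\partial)u\,\overline{G(\partial)\varphi}.\]
Choose $b>0$ with $B_\pm\geq bI$, and define $A$ by
\[A\nabla^mu\cdot\overline{\nabla^m\varphi}=(B-bI)\nabla Du\cdot\overline{\nabla D\varphi}+bc\,\nabla^mu\cdot\overline{\nabla^m\varphi}+b\,G(\partial)u\,\overline{G(\partial)\varphi}.\]
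Then $A$ is Hermitian, $A\geq bcI$, and $a$ is as claimed. For the last statement, observe that $a(W,\varphi)=\int g\,\overline{D\varphi}=\int D^*g\,\overline\varphi=0$.
\end{proof}

\subsection{Plane waves}
Our parameters are numbers $\tau>0$ and $\eps>0$, real numbers $y_0<0<y_1<\dots<y_m$, and positive numbers $b_0,\dots,b_m$. Let
\[z=\tfrac12+i\tau=\mu-(m-1),\qquad \zeta_j=y_j+i\eps b_j\quad(0\leq j\leq m).\]
The numbers $\zeta_1,\dots,\zeta_{m-1}$ define~$D$, while $\zeta_m$ and $\zeta_0$ will define $B_+$ and~$B_-$. Let
\begin{gather*}
q(\zeta)=\prod_{j=1}^{m-1}(\zeta-\zeta_j),\qquad \widetilde q(\zeta)=\prod_{j=1}^{m-1}(\zeta-\bar\zeta_j),\\
p_+(\zeta)=(\zeta-\zeta_m)(\zeta-\bar\zeta_m),\qquad p_-(\zeta)=(\zeta-\zeta_0)(\zeta-\bar\zeta_0),
\end{gather*}
and let $P_\pm=q\,\widetilde q\,p_\pm$. Each of $P_+$ and $P_-$ has $2m$ simple nonreal roots.

For nonreal $\zeta$ and for $\nu\in\C$, define functions on the right and left quadrants, respectively, by
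\[E^\nu_+(\zeta)=(x-\zeta t)^\nu,\qquad E^\nu_-(\zeta)=e^{i\pi\nu}(\zeta t-x)^\nu.\]
They are real analytic in the closed quadrants away from the origin. For either sign,
\begin{equation}\label{eqn:E}
\partial_xE^\nu=\nu E^{\nu-1},\qquad\partial_tE^\nu=-\nu\zeta E^{\nu-1},\qquad E^\nu=(x-\zeta t)E^{\nu-1}.
\end{equation}
If $\Im\zeta<0$, then $E^\nu_+(\zeta)$ and $E^\nu_-(\zeta)$ are restrictions of one smooth function on $\overline{\R^2_+}\setminus\{0\}$, namely $(x-\zeta t)^\nu$ with argument in $[0,\pi]$. We denote this function by~$E^\nu(\zeta)$.

We define
\begin{equation}\label{eqn:W}
W=\sum_{P_\pm(\zeta)=0}\frac{E^\mu_\pm(\zeta)}{P_\pm'(\zeta)}\quad\text{for }\pm x>0.
\end{equation}
Property (i) of Theorem~\ref{thm:W} is clear. On the line $t=0$ the function $E^\nu_\pm(\zeta)$ does not depend on~$\zeta$, and so property (iii) follows from \eqref{eqn:E} and~\eqref{eqn:lagrange}. It remains to choose the parameters so that the two halves of $W$ fit together along the positive $t$-axis.

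Let $\omega_+(\zeta)=(-\zeta)^z$ and $\omega_-(\zeta)=e^{i\pi z}\zeta^z$ be the values of $E^z_\pm(\zeta)$ at $(x,t)=(0,1)$. For a polynomial~$f$, let
\[M_\pm(f)=\sum_{P_\pm(\zeta)=0}\frac{\omega_\pm(\zeta)\,f(\zeta)}{P'_\pm(\zeta)}.\]
We extend the notation $y^z$ to $y<0$ by $y^z=e^{i\pi z}|y|^z$. As $\eps\to0^+$, we have the limits
\begin{equation}\label{eqn:limits}
\begin{aligned}
\omega_+(\zeta_j)&\to e^{-i\pi z}y_j^z,&\omega_+(\bar\zeta_j)&\to e^{i\pi z}y_j^z&&(j\geq1),\\
\omega_-(\zeta_j)&\to e^{i\pi z}y_j^z,&\omega_-(\bar\zeta_j)&\to e^{i\pi z}y_j^z&&(j\geq1),\\
\omega_-(\zeta_0)&\to e^{i\pi z}y_0^z,&\omega_-(\bar\zeta_0)&\to e^{-i\pi z}y_0^z.
\end{aligned}
\end{equation}

We now fix $\tau$ and a base point for the $y_j$. Let
\begin{equation}\label{eqn:base}
y_0=-e^{-1/2},\qquad y_j=e^j\quad(1\leq j\leq m),\qquad\tau=(4k+1)\pi,
\end{equation}
where $k$ is a positive integer. Then $y_0^z=e^{-\pi\tau-1/4}$, and $y_j^z=(-1)^je^{j/2}$ for $j\geq1$. Let $\Pi(\zeta)=\prod_{j=0}^m(\zeta-y_j)$. Since $\Pi'(y_j)$ has the sign of $(-1)^{m-j}$, the numbers
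\[S_j=(-1)^m\frac{y_j^z}{\Pi'(y_j)}\quad(0\leq j\leq m)\]
are all positive. For $j\geq1$ they do not depend on~$k$. We fix $k$ so large that
\begin{equation}\label{eqn:tau}
e^{2\pi\tau}S_m>S_1+\dots+S_{m-1}.
\end{equation}

\subsection{Matching the derivatives}

\begin{lemma}\label{lem:match}
For all small $\eps>0$ there are parameters $y_j=y_j(\eps)$ and $b_j=b_j(\eps)$ such that
\begin{equation}\label{eqn:match}
M_+(f)=M_-(f)\quad\text{for all polynomials $f$ of degree at most }m-1.
\end{equation}
As $\eps\to0^+$, the $y_j(\eps)$ tend to the values~\eqref{eqn:base} and the $b_j(\eps)$ tend to positive limits. For these parameters, $W$ has property \textup{(ii)} of Theorem~\ref{thm:W}.
\end{lemma}

\begin{proof}
Define $\Psi=(\Psi_0,\dots,\Psi_{m-1})\in\C^m$ by
\[\Psi_l(\eps,y,b)=-\frac{\eps}{\sin\pi z}\bigl(M_+(\zeta^l)-M_-(\zeta^l)\bigr).\]
At a root $\zeta_j$ or $\bar\zeta_j$, the derivative $P_\pm'$ equals $2i\eps b_j$ or $-2i\eps b_j$, respectively, times a polynomial in the parameters that does not vanish at $\eps=0$. Each of the functions in~\eqref{eqn:limits} extends smoothly across $\eps=0$. Therefore so does~$\Psi$.

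By~\eqref{eqn:limits}, the contributions of $\zeta_j$ and $\bar\zeta_j$ to $\eps M_-$ cancel at $\eps=0$ if $j\geq1$. The remaining pairs give
\[\Psi_l(0,y,b)=\sum_{j=0}^mc_j\,y_j^z\,y_j^l,\]
where
\[\frac1{c_0}=b_0\prod_{i=1}^{m-1}(y_0-y_i)^2,\qquad
\frac1{c_j}=b_j\prod_{\substack{1\leq i\leq m\\i\neq j}}(y_j-y_i)^2\quad(j\geq1).\]
Let $y$ be given by~\eqref{eqn:base}. Because $S_j>0$, we may choose $b_j>0$ so that $c_jy_j^z=(-1)^m/\Pi'(y_j)$ for each~$j$. Then $\Psi(0,y,b)=0$ by~\eqref{eqn:lagrange}.

At this point all of the numbers $c_jy_j^z$ are real and nonzero, and
\[\frac{\partial\Psi_l}{\partial b_j}=-\frac{c_jy_j^z}{b_j}\,y_j^l,\qquad
\Im\frac{\partial\Psi_l}{\partial y_j}=\frac{\tau\,c_jy_j^z}{y_j}\,y_j^l.\]
The Vandermonde vectors $(1,y_j,\dots,y_j^{m-1})$ span~$\R^m$. Hence the derivative of $\Psi$ in $(y,b)$ is a real linear map onto~$\C^m$. The implicit function theorem provides $y(\eps)$ and $b(\eps)$ with $\Psi(\eps,y(\eps),b(\eps))=0$, which is~\eqref{eqn:match}.

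Finally, if $0\leq j\leq m-1$, then by~\eqref{eqn:E}
\[\partial_x^jW(0^\pm,1)=\mu(\mu-1)\cdots(\mu-j+1)\,M_\pm\bigl((-\zeta)^{m-1-j}\bigr).\]
The two values agree. By homogeneity they agree along the whole positive $t$-axis, and so $W$ is of class $C^{m-1}$.
\end{proof}

From now on the parameters are those of Lemma~\ref{lem:match}.

\subsection{Matching the conormal derivative}
For $0\leq\vartheta\leq1$, define Hermitian matrices $B_\pm$ by
\begin{align*}
B_+\nabla w\cdot\overline{\nabla w}&=\vartheta\,|D_{\zeta_m}w|^2+(1-\vartheta)\,|D_{\bar\zeta_m}w|^2,\\
B_-\nabla w\cdot\overline{\nabla w}&=(1-\vartheta)\,|D_{\zeta_0}w|^2+\vartheta\,|D_{\bar\zeta_0}w|^2.
\end{align*}
They are positive definite if $0<\vartheta<1$. The function $W$ does not depend on~$\vartheta$. Let
\[\sigma_+(\zeta)=\vartheta(\zeta-\zeta_m)+(1-\vartheta)(\zeta-\bar\zeta_m),\qquad
\sigma_-(\zeta)=(1-\vartheta)(\zeta-\zeta_0)+\vartheta(\zeta-\bar\zeta_0).\]
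By~\eqref{eqn:E}, in either quadrant the $t$- and $x$-components of $B\nabla E^z$ are
\begin{equation}\label{eqn:components}
(B\nabla E^z)_t=-z\,\sigma E^{z-1},\qquad(B\nabla E^z)_x=-z\,(\zeta\sigma-p)E^{z-1},
\end{equation}
and so $\Div(B\nabla E^z)=z(z-1)\,p\,E^{z-2}$.

Let $w=DW$. This function is continuous in $\R^2_+$ by Lemma~\ref{lem:match}. With $\kappa=(-1)^{m-1}\mu(\mu-1)\cdots(z+1)\neq0$, we have that
\[w=\kappa\sum_{P_\pm(\zeta)=0}\frac{q(\zeta)}{P'_\pm(\zeta)}E^z_\pm(\zeta)\quad\text{for }\pm x>0.\]
Since $qp_\pm/P_\pm=1/\widetilde q$, in each open quadrant
\begin{equation}\label{eqn:g}
-\Div(B\nabla w)=g,\qquad\text{where }g=-\kappa z(z-1)\sum_{j=1}^{m-1}\frac{E^{z-2}(\bar\zeta_j)}{\widetilde q\,'(\bar\zeta_j)}.
\end{equation}
The points $\bar\zeta_j$ lie in the lower half-plane. Thus $g$ is the same function on both sides, it is smooth on $\overline{\R^2_+}\setminus\{0\}$, and $D^*g=0$.

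For the same reason, the term $p$ in~\eqref{eqn:components} contributes a function to $(B\nabla w)_x$ that is continuous across $x=0$. At the point $(0,1)$ we have $-\zeta E^{z-1}=E^z$. Therefore
\begin{equation}\label{eqn:jump}
\begin{gathered}
(B\nabla w)_x(0^+,1)-(B\nabla w)_x(0^-,1)=\kappa z\,J(\vartheta),\\
\text{where }J(\vartheta)=M_+(q\sigma_+)-M_-(q\sigma_-).
\end{gathered}
\end{equation}
We need to solve the complex equation $J(\vartheta)=0$ for a real number~$\vartheta$. The Rellich identity reduces this to one real equation. Let $M=M_+(q)=M_-(q)$, so that $w(0,1)=\kappa M$.

\begin{lemma}\label{lem:rellich}
If $0\leq\vartheta\leq1$, then $\Re\bigl(J(\vartheta)\overline M\bigr)=0$.
\end{lemma}

\begin{proof}
Let $e_t$ be the vertical unit vector, and let
\[Y=(B\nabla w\cdot\overline{\nabla w})\,e_t-2\Re\bigl(\overline{\partial_tw}\,B\nabla w\bigr).\]
The matrix $B$ is Hermitian and is constant in each quadrant, and so in each quadrant $\Div Y=2\Re(g\,\overline{\partial_tw})$.

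Because $\partial_tw=D\partial_tW$ and $D^*g=0$, applying the product rule $m-1$ times shows that $g\,\overline{\partial_tw}=\Div Z$. Here the components of $Z$ are sums of products of a derivative of $g$ with the conjugate of a derivative of $W$ of order at most $m-1$. In particular, $Z$ is continuous across $x=0$.

The real vector field $Y-2\Re Z$ is divergence free in each quadrant and is homogeneous of degree~$-1$. It vanishes on $t=0$, because all derivatives of $W$ of order at most $2m-2$ vanish there and $2m-2\geq m$. Apply the divergence theorem to the part of a quadrant in which $1<|(x,t)|<2$. The fluxes through the two arcs cancel by homogeneity. Thus the $x$-component of $Y-2\Re Z$ vanishes on $x=0$, from either side.

It follows that the $x$-component of $Y$ is continuous across $x=0$. Since $\partial_tw(0^\pm,1)=z\kappa M$, formula~\eqref{eqn:jump} gives $|\kappa z|^2\Re(J(\vartheta)\overline M)=0$.
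\end{proof}

\begin{lemma}\label{lem:theta}
If $\eps$ is small enough, then $J(\vartheta)=0$ for some $\vartheta\in(0,1)$.
\end{lemma}

\begin{proof}
We begin by computing the limit of $J$ as $\eps\to0^+$. The number $M_\pm(q\sigma_\pm)$ is the sum of the residues of $q\sigma_\pm/P_\pm$, weighted by~$\omega_\pm$, and
\[\frac{q\sigma_+}{P_+}=\frac1{\widetilde q}\Bigl(\frac{\vartheta}{\zeta-\bar\zeta_m}+\frac{1-\vartheta}{\zeta-\zeta_m}\Bigr),\qquad
\frac{q\sigma_-}{P_-}=\frac1{\widetilde q}\Bigl(\frac{1-\vartheta}{\zeta-\bar\zeta_0}+\frac{\vartheta}{\zeta-\zeta_0}\Bigr).\]
Let $y_j$ now denote the values~\eqref{eqn:base}, and let $q_0(\zeta)=\prod_{j=1}^{m-1}(\zeta-y_j)$. By~\eqref{eqn:limits}, if $1\leq j\leq m-1$, then the contribution of the pole $\bar\zeta_j$ to $J$ tends to
\[\frac{e^{i\pi z}y_j^z}{q_0'(y_j)}\Bigl(\frac1{y_j-y_m}-\frac1{y_j-y_0}\Bigr)=(y_m-y_0)\,e^{i\pi z}\frac{y_j^z}{\Pi'(y_j)}.\]
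The contribution of the four remaining poles tends to
\[\bigl(\vartheta e^{i\pi z}+(1-\vartheta)e^{-i\pi z}\bigr)\Bigl(\frac{y_m^z}{q_0(y_m)}-\frac{y_0^z}{q_0(y_0)}\Bigr),\]
and the second factor equals $(-1)^m(y_m-y_0)(S_m+S_0)$. Because $e^{-2i\pi z}=-e^{2\pi\tau}$, we conclude that $J(\vartheta)\to(-1)^m(y_m-y_0)e^{i\pi z}\,\Gamma(\vartheta)$, where
\[\Gamma(\vartheta)=\sum_{j=1}^{m-1}S_j+\bigl(\vartheta-(1-\vartheta)e^{2\pi\tau}\bigr)(S_0+S_m).\]
We have $\Gamma(1)>0$, and $\Gamma(0)<0$ by~\eqref{eqn:tau}. Thus $J(0)\neq J(1)$ for small~$\eps$, and
\[\vartheta_\eps=\frac{J(0)}{J(0)-J(1)}\to\frac{\Gamma(0)}{\Gamma(0)-\Gamma(1)}\in(0,1).\]

The function $J$ is affine, with $J(1)-J(0)=-2i\eps(b_0+b_m)M$. In particular, $M\neq0$. By Lemma~\ref{lem:rellich}, both $J(0)$ and $J(1)$ are real multiples of~$iM$, and so $\vartheta_\eps$ is real. Hence $\vartheta_\eps\in(0,1)$ for small~$\eps$, and $J(\vartheta_\eps)=0$.
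\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Fix $\eps$ and $\vartheta$ as in Lemma~\ref{lem:theta}, and let $L$ be the operator of Lemma~\ref{lem:lift}. We have already verified properties (i), (ii) and~(iii). By \eqref{eqn:jump} and homogeneity, $(B\nabla w)_x$ is continuous across the positive $t$-axis, as is~$w$. Therefore \eqref{eqn:g} holds weakly in all of~$\R^2_+$, and Lemma~\ref{lem:lift} yields property~(iv).
\end{proof}

\section{Failure of the $L^2$ estimates}\label{sec:fail}

In this section we prove Theorem~\ref{thm:counter}. It is convenient to use the seminorm
\[[u]^2=\int_1^2\int_{\R^n}|\nabla^mu(x,t+1)-\nabla^mu(x,t)|^2\,dx\,dt.\]
It satisfies
\[[u]^2\leq C\int_1^3\int_{\R^n}|\nabla^mu|^2\qquad\text{and}\qquad[u]^2\leq\int_1^3\int_{\R^n}|\nabla^m\partial_tu|^2.\]
If $Lu=0$, then by~\eqref{eqn:cacc} we also have $[u]^2\leq C\int_{1/2}^4\int_{\R^n}|\nabla^{m-1}u|^2$. Thus each of the four terms on the left sides of \eqref{eqn:D} and~\eqref{eqn:R} controls $[u_\varphi]^2$. The $L^2$ norms of the nontangential maximal functions of $\nabla^{m-1}u_\varphi$ and $\nabla^mu_\varphi$, in their pointwise or averaged forms, likewise control~$[u_\varphi]$.

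To prove parts (a) and~(b), it therefore suffices to disprove the inequality
\begin{equation}\label{eqn:false}
[u_\varphi]\leq C\|\nabla^k\varphi(\,\cdot\,,0)\|_{L^2(\R^n)}\quad\text{for all }\varphi\in C^\infty_0(\R^{n+1})
\end{equation}
for $k=m-1$ and for $k=m$.

\subsection{The half-plane}

\begin{lemma}\label{lem:plane}
If $n=1$ and $L$ is as in Theorem~\ref{thm:W}, then \eqref{eqn:false} fails for $k=m-1$ and for $k=m$.
\end{lemma}

\begin{proof}
By homogeneity, $|\nabla^jW(x,t)|\leq C_j(|x|+t)^{m-1/2-j}$ for all $j\geq0$ and $x\neq0$. Since $\nabla^mW$ vanishes on $t=0$, we have the better bound
\begin{equation}\label{eqn:Wbound}
|\nabla^mW(x,t)|\leq Ct\,(|x|+t)^{-3/2}.
\end{equation}
For each positive integer~$K$, let
\[U_K(x,t)=\sum_{j=1}^K\bigl(W(x,t+2^{-j})-W(x,t+2^j)\bigr).\]
Both $U_K$ and $\partial_tU_K$ lie in $W^{m,\infty}_{loc}$ and are solutions in $\{t>-2^{-K}\}$.

We first estimate the boundary values. By~\eqref{eqn:Wbound},
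\[|\nabla^mU_K(x,0)|\leq C\sum_{|j|\leq K}\frac{2^j}{(|x|+2^j)^{3/2}}\leq C\min\bigl(2^{K/2},\,|x|^{-1/2},\,2^K|x|^{-3/2}\bigr).\]
Hence
\begin{equation}\label{eqn:upper}
\|\nabla^{m-1}\partial_tU_K(\,\cdot\,,0)\|_{L^2}\leq\|\nabla^mU_K(\,\cdot\,,0)\|_{L^2}\leq C\sqrt K.
\end{equation}

Next we estimate the solutions from below. Let $F$ be $W$ or $\partial_tW$. If $t\geq1$, then $\|\nabla^m\partial_tF(\,\cdot\,,t)\|_{L^2}\leq C/t$. It follows that
\[[F(\,\cdot\,,\,\cdot+2^{-j})-F]+[F(\,\cdot\,,\,\cdot+2^j)]\leq C2^{-j},\]
and so
\begin{equation}\label{eqn:lower}
[U_K]\geq K[W]-C,\qquad[\partial_tU_K]\geq K[\partial_tW]-C.
\end{equation}
Furthermore, $[F]>0$. Otherwise, by analyticity, $\nabla^mF(x,\,\cdot\,)$ would be periodic for each $x\neq0$. It tends to zero at infinity, so $F$ would be a polynomial in each quadrant. This is impossible, because $F$ is nonzero and is homogeneous of nonreal degree.

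It remains to pass to test functions. Let $(U,k)$ be either $(U_K,m)$ or $(\partial_tU_K,m-1)$. By the mean value theorem in~$t$,
\[|\nabla^jU(x,t)|\leq C_K(1+|x|+|t|)^{k-3/2-j}\quad\text{for }0\leq j\leq m\text{ and }t\geq-2^{-K-1}.\]
Cut $U$ off at a large radius and below the line $t=0$, and then mollify. Since $U$ is smooth away from $x=0$, this produces $\varphi_l\in C^\infty_0(\R^2)$ with
\[\nabla^m\varphi_l\to\nabla^mU\text{ in }L^2(\R^2_+),\qquad\nabla^k\varphi_l(\,\cdot\,,0)\to\nabla^kU(\,\cdot\,,0)\text{ in }L^2(\R).\]
Because $LU=0$, we have $T(A\nabla^mU)=0$, and so $\nabla^mu_{\varphi_l}\to\nabla^mU$ in $L^2(\R^2_+)$. Thus \eqref{eqn:false} would imply that $[U]\leq C\|\nabla^kU(\,\cdot\,,0)\|_{L^2}$. For large~$K$, this contradicts \eqref{eqn:upper} and~\eqref{eqn:lower}.
\end{proof}

\subsection{Higher dimensions}
Let $n\geq2$, and write $x=(x_1,x')$. Let $A$ be the matrix of Theorem~\ref{thm:W}, regarded as a function of~$x_1$. Define $\widetilde A_{\alpha,\beta}=A_{\alpha,\beta}$ if neither $\alpha$ nor $\beta$ involves a derivative in~$x'$. In all other cases, let $\widetilde A_{\alpha,\beta}$ be $1$ if $\alpha=\beta$ and $0$ if $\alpha\neq\beta$. Then $\widetilde A$ is Hermitian and positive definite, and is constant for $x_1>0$ and for $x_1<0$. Let $\widetilde L$, $\widetilde a$ and $\widetilde u_\varphi$ be the associated operator, form and solutions.

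\begin{lemma}\label{lem:dimension}
The inequality~\eqref{eqn:false} fails for $\widetilde L$, for $k=m-1$ and for $k=m$.
\end{lemma}

\begin{proof}
Suppose that it holds with constant~$C_0$. Let $\varphi\in C^\infty_0(\R^2)$ and $\eta>0$. Choose $\phi\in\varphi+C^\infty_0(\R^2_+)$ with $\|\nabla^m(\phi-u_\varphi)\|_{L^2(\R^2_+)}<\eta$. Then $|a(\phi,\xi)|\leq C\eta\|\nabla^m\xi\|_{L^2}$ for all $\xi\in C^\infty_0(\R^2_+)$.

Fix $\chi\in C^\infty_0(\R^{n-1})$ with $\|\chi\|_{L^2}=1$. For $R\geq1$, let
\[\phi_R(x,t)=R^{-(n-1)/2}\chi(x'/R)\,\phi(x_1,t).\]
Every derivative of $\phi_R$ that involves $x'$ is $O(1/R)$, both in $L^2(\R^{n+1})$ and in $L^2(\{t=0\})$. Applying the bound on $a(\phi,\,\cdot\,)$ for each fixed~$x'$, we find that
\[|\widetilde a(\phi_R,\xi)|\leq(C\eta+C_\phi/R)\|\nabla^m\xi\|_{L^2}\quad\text{for all }\xi\in C^\infty_0(\R^{n+1}_+).\]
By~\eqref{eqn:garding}, it follows that $\|\nabla^m(\widetilde u_{\phi_R}-\phi_R)\|_{L^2(\R^{n+1}_+)}\leq C\eta+C_\phi/R$. Since $[\phi]\leq[\phi_R]$, we obtain
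\[[u_\varphi]\leq[\widetilde u_{\phi_R}]+C\eta+C_\phi/R\leq C_0\|\nabla^k\varphi(\,\cdot\,,0)\|_{L^2(\R)}+C\eta+C_\phi/R,\]
with constants that may change from one occurrence to the next. Letting $R\to\infty$ and then $\eta\to0$ contradicts Lemma~\ref{lem:plane}.
\end{proof}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $L$ be the operator of Theorem~\ref{thm:W} if $n=1$, and let it be $\widetilde L$ if $n\geq2$. Parts (a) and~(b) follow from Lemmas \ref{lem:plane} and~\ref{lem:dimension}.

Let $\mathcal B$ be the space of boundary data described in part~(c). Let $\mathcal S$ be the space of functions that solve~\eqref{eqn:Dproblem} for some $\dot f\in\mathcal B$, modulo polynomials of degree at most $m-2$, with the norm $\sup_{t>0}\|\nabla^{m-1}u(\,\cdot\,,t)\|_{L^2}$. By~\eqref{eqn:cacc}, $\mathcal S$ is a Banach space. Also by~\eqref{eqn:cacc}, if $u\in\mathcal S$, then the integral of $|\nabla^mu|^2$ over $\{r<t<2r\}$ is $O(1/r)$, and so $\nabla^mu\in L^2(\{t>1\})$. The map $u\mapsto\dot f$ is bounded from $\mathcal S$ to~$\mathcal B$, and it is injective by Lemma~\ref{lem:unique}.

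Suppose that this map were onto. Its inverse would then be bounded, by the open mapping theorem. Let $\varphi\in C^\infty_0(\R^{n+1})$, and let $u\in\mathcal S$ have boundary values $\nabla^{m-1}\varphi(\,\cdot\,,0)$. Because $u_\varphi-\varphi\in H_0$,
\[\|\nabla^{m-1}(u_\varphi-\varphi)(\,\cdot\,,t)\|_{L^2}\leq t^{1/2}\|\nabla^m(u_\varphi-\varphi)\|_{L^2(\R^{n+1}_+)}\to0\quad\text{as }t\to0^+.\]
Lemma~\ref{lem:unique} thus applies to $u-u_\varphi$, and so $\nabla^{m-1}u=\nabla^{m-1}u_\varphi$. We conclude that
\[\sup_{t>0}\|\nabla^{m-1}u_\varphi(\,\cdot\,,t)\|_{L^2}\leq C\|\nabla^{m-1}\varphi(\,\cdot\,,0)\|_{L^2}.\]
This contradicts part~(a), and part~(c) is proved.
\end{proof}

\end{document}
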